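\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\hd}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof that low-rank semidefinite programs\\ can be solved in sublinear time}
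\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semidefinite programs (SDPs) with low-rank constraints can be solved in time poly-logarithmic in the dimension, given sampling access to the input. For $m$ constraints of dimension $n$ and rank $r$, and precision $\eps$, Chia, Li, Lin, and Wang obtained the bound $O(mr^{57}\eps^{-92}\ln^{37}n)$. We give a short, self-contained proof of their theorem. Our algorithm finds a succinct description of a solution with $O(mr^{5}\eps^{-10}+r^{7}\eps^{-14})$ accesses and arithmetic operations.

The known proofs approximate a matrix exponential in every iteration. We use two elementary steps instead, and analyze them with a single potential function:
\begin{itemize}
\item Unnormalized Gram--Schmidt: \emph{one} random column of a violated constraint is added to a working basis, which need not be close to orthonormal.
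\item Compressed gradient step: one step of projected gradient descent is taken in that basis.
\end{itemize}
\end{abstract}

\section{Introduction}
Semidefinite programming (SDP) extends linear programming to matrix variables, and it is a basic tool in optimization, algorithm design, and quantum information. Given $n\times n$ Hermitian matrices $H,A_1,\dots,A_m$ and real numbers $b_1,\dots,b_m$, the task is
\[
\max\ \Tr[HX]\qquad\text{s.t.}\qquad \Tr[A_iX]\le b_i\quad\forall\,i\in[m];\qquad X\succeq0 .
\]
With entry-wise access to the input, cutting-plane methods~\cite{LSW15} and the matrix multiplicative weight (MMW) method~\cite{AK07} take time polynomial in $n$. For low-rank constraints in a suitable quantum input model, Brand\~ao et al.~\cite{BKLLSW19} reduced the dependence on $n$ to $\poly(\log n)$.

Following Tang's dequantization of recommendation systems~\cite{Tang19}, Chia, Li, Lin, and Wang~\cite{CLLW} showed that a classical algorithm with sampling access can do the same. Their proof and the later one in~\cite{CGLLTW} both rest on a substantial theory of approximate matrix decompositions. In this paper we prove the theorem from the Cauchy--Schwarz inequality, Chebyshev's inequality, and the fact that projection onto a convex set does not increase distances.

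\subsection{Main results}
The input model and the problem are those of~\cite{CLLW}.

\begin{definition}[Sampling and query access]\label{def:access}
An \emph{access} to $M\in\bbc^{n\times n}$ is one of the following:
\begin{enumerate}
\item drawing a row index $k$ with probability $\|M(k,\cdot)\|^2/\|M\|_F^2$;
\item for a given $k$, drawing a column index $l$ with probability $|M(k,l)|^2/\|M(k,\cdot)\|^2$;
\item reading an entry $M(k,l)$, a row norm $\|M(k,\cdot)\|$, or the Frobenius norm $\|M\|_F$.
\end{enumerate}
\end{definition}

\begin{definition}[Feasibility of SDP]\label{def:feas}
For Hermitian $A_1,\dots,A_m\in\bbc^{n\times n}$ and $a_1,\dots,a_m\in\bbr$, let
\[
\cS_\eps=\{X\succeq0:\ \Tr[X]=1,\ \ \Tr[A_iX]\le a_i+\eps\ \ \forall\,i\in[m]\}.
\]
A solver must report ``infeasible'' when $\cS_\eps=\varnothing$, and must describe some $X\in\cS_\eps$ when $\cS_0\ne\varnothing$.
\end{definition}

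The main theorem of~\cite{CLLW} assumes that every $A_i$ has rank at most $r$ and spectral norm at most $1$. It gives a succinct description and any entry of a solution, with probability $2/3$, in time $O(mr^{57}\eps^{-92}\ln^{37}n)$. These hypotheses imply $\|A_i\|_F^2\le r$, which is all that we use.

\begin{theorem}[informal; see Theorem~\ref{thm:main}]
If $\|A_i\|_F^2\le r$ for all $i$, then the feasibility problem can be solved with probability at least $2/3$ using $O(mr^5\eps^{-10}+r^7\eps^{-14})$ accesses and arithmetic operations. Any entry of the solution can be computed from its succinct description.
\end{theorem}

The matrix that we describe lies exactly in $\cS_\eps$, and its off-diagonal entries are computed exactly. Its diagonal entries share one additive constant, which sets the trace to $1$ and which we estimate to any desired precision. The entries reported in~\cite{CLLW} are also only approximately normalized, and this cannot be avoided (Remark~\ref{rem:compare}). The reduction from optimization to feasibility by binary search~\cite[Section~1.2]{CLLW} applies unchanged.

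\subsection{Techniques}
\hd{Projected gradient descent.}
Density matrices have Frobenius norm at most $1$, and the constraints have Frobenius norm at most $\sqrt r$. Projected gradient descent~\cite{Zin03} would therefore find a solution in $O(r/\eps^2)$ steps, but its iterates are $n\times n$ matrices. We keep the iterate in the form $VYV^\dag$, where $Y$ is small and the columns of $V$ are combinations of sampled columns of the input. A constraint $A$ then acts on $Y$ through $V^\dag AV$, the compression used in the symmetric approximation of~\cite{CLLW}.

\hd{A contraction is enough.}
In~\cite{CLLW}, $V$ must be nearly an isometry. We only require $\|V\|\le1$. This property is preserved when we append the Gram--Schmidt residual $c-VV^\dag c$ \emph{without normalizing it}. Since we never divide by an estimated quantity, no condition numbers or singular value thresholds appear.

\hd{One column per iteration is enough.}
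We never prove that $V$ captures a constraint $A$. Fix a feasible $X^*$, and let $\alpha=\|A(I-VV^\dag)\sqrt{X^*}\|_F$ measure what $V$ misses. Compression costs a gradient step of size $\eta$ at most $4\eta\alpha$ of its progress. On the other hand, one random column of $A$ raises the bounded quantity $\Tr[V^\dag X^*V]$ by at least $\alpha^2/(2r)$ in expectation. Whatever $\alpha$ is, the net loss is $O(\eta^2r)$, the same order that gradient descent loses anyway.

\subsection{Related work}
The closest work is by Chia, Gily\'en, Li, Lin, Tang, and Wang~\cite[Section~4.7]{CGLLTW}, whose proof is the simplest earlier one that we know. They replaced the rank by the squared Frobenius norm and obtained the bound $\tilde O(mr^{7}\eps^{-28}\ln^{13}n+r^{11}\eps^{-46}\ln^{23}n)$. Their proof uses the MMW regret bound, oversampling access to sums of matrices, and their singular value and eigenvalue transformation theorems. None of these is needed here, and our bound has smaller exponents. The sublinear solvers of Garber and Hazan~\cite{GH12} and of Brand\~ao, Dalzell, Gily\'en, and Vasconcelos~\cite{BDGV26} use weaker input models and take time at least linear in $n$.

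Several of our ingredients are known. Length-squared sampling is due to Frieze, Kannan, and Vempala~\cite{FKV04}, and Claim~\ref{claim:est} is the standard estimator of~\cite{DKM06,Tang19,GLT18}. Euclidean online learning has been applied to SDPs in~\cite{GH12} and to learning quantum states in~\cite{CW20,BL26}. That one random row gives expected progress proportional to a squared residual is the idea of the randomized Kaczmarz method~\cite{SV09}; such iterations were used for quantum-inspired regression in~\cite{GST22,SM22}. We search the constraints by a knockout tournament~\cite{FRPU94,FOPS17}, a relative of median elimination~\cite{EMM06}. Our contribution is to couple the unnormalized basis update with the gradient step through one potential (Lemma~\ref{lem:progress}).

\subsection{Open questions}
\begin{itemize}
\item What is the optimal dependence on $r/\eps^2$ in this input model?
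\item Our analysis treats estimation errors as adversarial, although the estimators are unbiased. Can this be exploited to use far fewer samples per iteration?
\end{itemize}

\hd{Organization.}
Section~\ref{sec:prelim} contains the estimator and a reformulation of the trace constraint. Section~\ref{sec:main} states three lemmas and derives the main theorem. The lemmas are proved in Appendices~\ref{app:step} and~\ref{app:search}. Appendix~\ref{app:exact} concerns the output convention and is not used in the proof.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $[V,\,c]$ for $V$ with the column $c$ appended, and $Y\oplus0$ for $Y$ with a zero row and a zero column appended. We assume $\eps\le1\le r$. We also assume that no $A_i$ is zero, since such a constraint is decided by the sign of $a_i$.

An \emph{operation} is an access or an arithmetic step. As in~\cite{CLLW}, arithmetic is exact, diagonalizing a $d\times d$ Hermitian matrix costs $O(d^3)$, and an access takes time $O(\log n)$ with the data structure of~\cite{KP17}.

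Let $\cK=\{Y\succeq0:\Tr[Y]\le1\}$, with the dimension given by the context. Every $Y\in\cK$ has $\|Y\|_F\le1$. Let $\Pi(M)$ be the point of $\cK$ nearest to $M$ in Frobenius norm. It is computed by diagonalizing the Hermitian part of $M$ and projecting the vector of eigenvalues onto $\{y\ge0:\sum_ky_k\le1\}$. Since $\cK$ is closed and convex, $\|\Pi(M)-\Pi(M')\|_F\le\|M-M'\|_F$.

\subsection{Estimation from sampling and query access}
\begin{claim}\label{claim:est}
Let $u$ be a nonzero vector, let $w_z$ be matrices of a common shape indexed by its coordinates, and let $\sigma^2\ge\|u\|^2\sum_z\|w_z\|_F^2$. Draw $z$ with probability $|u(z)|^2/\|u\|^2$, and call $\|u\|^2w_z/\overline{u(z)}$ a \emph{sample}. With probability at least $1-\delta$, the average of $\lceil\sigma^2/(\gamma^2\delta)\rceil$ independent samples is within $\gamma$ of $\sum_zu(z)w_z$ in Frobenius norm.
\end{claim}
\begin{proof}
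A sample has mean $\sum_zu(z)w_z$ and expected squared norm at most $\sigma^2$. Apply Chebyshev's inequality.
\end{proof}
By Definition~\ref{def:access}, we may take $u$ to be a matrix $A_i$, viewed as a vector indexed by pairs. Since $A_i$ is Hermitian, we may also take $u$ to be a multiple of one of its columns.

\subsection{Feasibility testing of SDPs}
We turn the condition $\Tr[X]\ge1$ into an ordinary constraint by setting
\[
A_0=-\sqrt{r/n}\,I,\qquad a_0=-\sqrt{r/n}.
\]
Then $\|A_0\|_F^2=r$, and access to $A_0$ is trivial. For $0\le i\le m$, call $v_i(Z)=\Tr[A_iZ]-a_i$ the \emph{violation} of constraint $i$. Every $X^*\in\cS_0$ has $v_i(X^*)\le0$ for all $0\le i\le m$.

\begin{claim}\label{claim:pad}
If $Z\in\cK$ and $v_i(Z)\le\eps/2$ for all $0\le i\le m$, then $X=Z+(1-\Tr[Z])I/n$ lies in $\cS_\eps$.
\end{claim}
\begin{proof}
Clearly $X\succeq0$ and $\Tr[X]=1$. By Cauchy--Schwarz, $\Tr[A_i]\le\sqrt{nr}$, so
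\[
v_i(X)\le v_i(Z)+(1-\Tr[Z])\sqrt{r/n}=v_i(Z)+v_0(Z)\le\eps.\qedhere
\]
\end{proof}

\section{The main algorithm}\label{sec:main}
Fix the number of iterations and the step size as
\[
T=\lceil5000\,r/\eps^2\rceil,\qquad \eta=\eps/(36r).
\]
Algorithm~\ref{alg:main} maintains $V\in\bbc^{n\times d}$ with $\|V\|\le1$ and a $d\times d$ matrix $Y\in\cK$, where $d\le T$. Its iterate is $Z=VYV^\dag\in\cK$. We describe the update of $V$, the update of $Y$, and the search for a violated constraint in turn.

\subsection{Unnormalized Gram--Schmidt}
We can only estimate $V^\dag c$, so we shrink the basis slightly to absorb the error.

\begin{lemma}\label{lem:gs}
Suppose $\|V\|\le1$, $\|c\|\le1$, and $\|g-V^\dag c\|\le1/T$. Define the exact and the computed updates
\[
V^+=[V,\ c-VV^\dag c],\qquad V'=(1-1/T)\,[V,\ c-Vg].
\]
Then $\|V^+\|\le1$, $\|V'\|\le1$, and $\|V'-V^+\|\le2/T$.
\end{lemma}

The vector $c$ will be a \emph{random column} of a Hermitian matrix $A$. By this we mean that $k$ is drawn with probability $\|A(\cdot,k)\|^2/\|A\|_F^2$ and
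\begin{equation}\label{eq:column}
c=\frac{A(\cdot,k)}{\sqrt2\,\|A(\cdot,k)\|},\qquad\text{so that}\qquad \E[cc^\dag]=\frac{A^2}{2\|A\|_F^2}.
\end{equation}
The factor $\sqrt2$ is used only when we estimate the trace of the output.

\subsection{Compressed gradient step}
For a fixed $X^*\succeq0$ with $\Tr[X^*]=1$, define the potential
\[
\Phi(V,Y)=\Tr\big[X^*\,V(I+2Y)V^\dag\big]-\|Y\|_F^2 .
\]
If $\|V\|\le1$ and $Y\in\cK$, then $\Phi(V,Y)\le3$.

\begin{lemma}\label{lem:progress}
Suppose $\|V\|\le1$ and $Y\in\cK$. Let $A$ be Hermitian with $\|A\|_F^2\le r$ and
\[
\Tr[AVYV^\dag]\ge\Tr[AX^*]+\eps/4 .
\]
Let $c$ be a random column of $A$. Let $g$ and $B$, which may be random and depend on $c$, always satisfy $\|g-V^\dag c\|\le1/T$ and $\|B-\eta V^\dag AV\|_F\le1/T$. Then, with $V'$ as in Lemma~\ref{lem:gs} and $Y'=\Pi(Y-B)\oplus0$,
\[
\E[\Phi(V',Y')]\ge\Phi(V,Y)+18/T .
\]
\end{lemma}
Lemmas~\ref{lem:gs} and~\ref{lem:progress} are proved in Appendix~\ref{app:step}.

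\subsection{Finding a violated constraint}
Estimating all violations reliably would cost an extra factor of $\log m$. The following lemma, proved in Appendix~\ref{app:search}, avoids it.

\begin{lemma}\label{lem:search}
Let $Z\in\cK$. Using $O(mr/(\eps^2\delta))$ operations and queries to entries of $Z$, one can return either an index $j$ or ``none'' so that the following holds with probability at least $1-\delta$. If $j$ is returned, then $v_j(Z)\ge\eps/4$. If ``none'' is returned, then $v_i(Z)\le\eps/2$ for all $0\le i\le m$.
\end{lemma}

\subsection{Proof of the main theorem}
We store $V$ as a product $CR$. The columns of $C\in\bbc^{n\times d}$ are the random columns drawn so far, each recorded by its pair of indices $(j,k)$. The matrix $R\in\bbc^{d\times d}$ is stored explicitly.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_m$ be Hermitian matrices with $\|A_i\|_F^2\le r$, given as in Definition~\ref{def:access}. Let $a_1,\dots,a_m\in\bbr$ and $\eps,\zeta\in(0,1]$. With probability at least $2/3$, both of the following hold.
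\begin{enumerate}
\item Algorithm~\ref{alg:main} solves the problem of Definition~\ref{def:feas} with $O(mr^5\eps^{-10}+r^7\eps^{-14})$ operations. Unless it reports ``infeasible'', it outputs $O(r^2\eps^{-4})$ numbers that describe a matrix $X\in\cS_\eps$.
\item After $O(r^3\eps^{-6}\zeta^{-2})$ further operations, any entry of $X$ can be computed deterministically with $O(r^2\eps^{-4})$ operations, exactly off the diagonal and to within $\zeta/n$ on it. The matrix of computed entries is positive semidefinite, satisfies all $m$ inequalities defining $\cS_\eps$, and has trace in $[1-\zeta,1]$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
Start with empty matrices $C,R,Y$. Write $V=CR$ and $Z=VYV^\dag$, so that initially $Z=0$. Set $\delta=1/(24T)$\;
\For{$t=1,\dots,T$}{
Apply Lemma~\ref{lem:search} to $Z$. If the answer is ``none'', output $(C,R,Y)$ as the description of $X=Z+(1-\Tr[Z])I/n$ and stop. Otherwise let $j$ be the answer\;
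Draw a random column $c$ of $A_j$ as in \eqref{eq:column}\;
Use Claim~\ref{claim:est} to compute estimates $g$ of $V^\dag c$ and $B$ of $\eta V^\dag A_jV$, each with error $1/T$ and failure probability $\delta$\;
Set $C\leftarrow[C,\,c]$, \ $R\leftarrow(1-1/T)\begin{pmatrix}R&-Rg\\0&1\end{pmatrix}$, \ $Y\leftarrow\Pi(Y-B)\oplus0$\;
}
Output ``infeasible''\;
\caption{Feasibility testing with one sampled column per iteration.}
\label{alg:main}
\end{algorithm}

\begin{proof}
\textbf{Correctness:}
An iteration replaces $(V,Y)$ by the pair $(V',Y')$ of Lemmas~\ref{lem:gs} and~\ref{lem:progress}. Consider the \emph{ideal run}, in which every wrong answer of Lemma~\ref{lem:search} is replaced by a valid answer, and every $g$ or $B$ with error above $1/T$ is replaced by the exact value. In this run $\|V\|\le1$ by Lemma~\ref{lem:gs}, so $Z\in\cK$ throughout. The real run differs from it with probability at most $3T\delta=1/8$.

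By Claim~\ref{claim:pad}, any matrix output by the ideal run lies in $\cS_\eps$. In particular, it reports ``infeasible'' if $\cS_\eps=\varnothing$. Now suppose $X^*\in\cS_0$. Every update uses a constraint with $v_j(Z)\ge\eps/4$ and $v_j(X^*)\le0$, so Lemma~\ref{lem:progress} applies, conditionally on the history up to the choice of $j$. The potential starts at $0$ and never exceeds $3$. Hence
\[
3\ \ge\ \frac{18}{T}\sum_{t=1}^T\Pr[\text{iteration $t$ makes an update}]\ \ge\ 18\Pr[\text{the ideal run reports ``infeasible''}].
\]
The real run therefore errs with probability at most $1/8+1/6=7/24$.

\hd{Time complexity:}
A row of $V=CR$, and hence an entry of $Z$, costs $O(T^2)$ operations. We apply Claim~\ref{claim:est} to
\[
V^\dag c=\sum_kc(k)\,V(k,\cdot)^\dag,\qquad \eta V^\dag A_jV=\sum_{k,l}A_j(k,l)\cdot\eta\,V(k,\cdot)^\dag V(l,\cdot).
\]
Since $\|V\|_F^2\le T$, we may take $\sigma^2=T$ and $\sigma^2=r\eta^2T^2=O(T)$, respectively. So $O(T^4)$ samples suffice for $g$ and $B$. Lemma~\ref{lem:search} uses $O(mT^2)$ entries of $Z$, and $\Pi$ costs $O(T^3)$. The total over $T$ iterations is $O(mT^5+T^7)$.

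\hd{Entries:}
Only the number $\mu=1-\Tr[Z]$ remains to be estimated. We first show that in the ideal run
\[
\widehat V=\begin{pmatrix}V\\R/\sqrt2\end{pmatrix}\quad\text{satisfies}\quad\|\widehat V\|\le1 .
\]
Indeed, add a zero row at the bottom of $\widehat V$, and extend $c$ to the unit vector $\hat c=(c,0,\dots,0,1/\sqrt2)$. Then $\widehat V^\dag\hat c=V^\dag c$, and the next value of $\widehat V$ is $(1-1/T)[\widehat V,\,\hat c-\widehat Vg]$. The bound follows from Lemma~\ref{lem:gs} by induction.

Thus $\|R\|^2\le2$ and $\|RYV^\dag\|_F^2\le2$, while $\|C\|_F^2\le T/2$. We can sample from $C$ by choosing a column uniformly and sampling within it. So Claim~\ref{claim:est} applies to $\Tr[Z]=\Tr[C\cdot RYV^\dag]$ with $u=C$ and $\sigma^2=T$. (If $C$ is empty, then $\mu=1$.) With $O(T^3/\zeta^2)$ operations it gives $\mu$ to within $\zeta/2$, except with probability $1/24$. The total failure probability is at most $1/3$.

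Subtract $\zeta/2$ from this estimate and take the positive part, obtaining $\tilde\mu\in[0,\mu]$ with $\mu-\tilde\mu\le\zeta$. We report the entries of $Z+\tilde\mu I/n$. This matrix is a convex combination of $Z$ and $X$, so it has the stated properties.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem~\ref{thm:main} contains the main theorem of~\cite{CLLW}. The entries reported there are those of a small density matrix conjugated by an approximate isometry. The resulting trace is guaranteed to be within $\Theta(\eps^3/(r^2\ln n))$ of $1$. Taking $\zeta$ equal to this quantity and charging $O(\log n)$ per access, our total time is
\[
O\big((mr^5\eps^{-10}+r^7\eps^{-14}+r^7\eps^{-12}\ln^2n)\log n\big),
\]
which is $O(mr^{57}\eps^{-92}\ln^{37}n)$. The next proposition, proved in Appendix~\ref{app:exact}, shows that no formula for the entries, of the kind used in either paper, can achieve $\zeta=0$.
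\end{remark}

\begin{proposition}\label{prop:exact}
Let $q=\poly(\log n)$, let $n$ be large, and let $\eps=1/10$. Consider instances with $\cS_0\neq\varnothing$ and two constraints, each of rank $2$ and spectral norm $1$. No algorithm with $q$ accesses can output, with probability $2/3$ on every such instance, a deterministic rule that computes each diagonal entry of some $X\in\cS_\eps$ exactly from $q$ entry and norm queries.
\end{proposition}

\begin{remark}\label{rem:amplify}
The failure probability can be reduced to any $\beta>0$ at the cost of a factor $\poly(\log(1/\beta))$. In each use of Claim~\ref{claim:est}, take several independent estimates with error $\gamma/3$, and return one that is within $2\gamma/3$ of more than half of them. This is accurate whenever more than half of the estimates are, so the failure probability falls exponentially in their number. Then run Algorithm~\ref{alg:main} $O(\log(1/\beta))$ times and return the first solution found. If $\cS_0\ne\varnothing$, each ideal run finds one with probability at least $5/6$.
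\end{remark}

\hd{Application to shadow tomography.}
Applying Theorem~\ref{thm:main} and Remark~\ref{rem:amplify} to the $2m$ constraints $\Tr[\pm E_iX]\le\pm p_i$, which $\rho$ satisfies, recovers the application in~\cite{CLLW}.

\begin{corollary}
Let $E_1,\dots,E_m$ have rank at most $r$, satisfy $0\preceq E_i\preceq I$, and be given as in Definition~\ref{def:access}. Suppose the numbers $p_i=\Tr[E_i\rho]$ are given for some density matrix $\rho$. With probability $1-\beta$ and $O(m\cdot\poly(r,1/\eps,\log(1/\beta)))$ operations, one can find a succinct description of a density matrix $X$ such that $|\Tr[E_iX]-p_i|\le\eps$ for all $i$.
\end{corollary}

\appendix
\section{Proofs of Lemmas~\ref{lem:gs} and~\ref{lem:progress}}\label{app:step}
Write $P=VV^\dag$ and $Q=I-P$. Since $\|V\|\le1$, both lie between $0$ and $I$.

\begin{proof}[Proof of Lemma~\ref{lem:gs}]
We have
\[
I-V^+(V^+)^\dag=Q-Qcc^\dag Q\succeq Q-Q^2\succeq0,
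\]
so $\|V^+\|\le1$. Next, $V'=(1-1/T)(V^++E)$, where $E=[0,\ V(V^\dag c-g)]$ has norm at most $1/T$. Hence $\|V'\|\le(1-1/T)(1+1/T)\le1$ and $\|V'-V^+\|\le2/T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Put
\[
G=V^\dag AV,\qquad Y^*=V^\dag X^*V,\qquad L=\sqrt{X^*},\qquad \alpha=\|AQL\|_F .
\]
Then $\|G\|_F^2\le r$, $Y^*\in\cK$, and $\|L\|_F=1$. We first analyze the exact updates $V^+=[V,\,Qc]$ and $Y^+=\Pi(Y-\eta G)\oplus0$. Expanding $\Phi$, and then using that $\Pi$ fixes $Y^*$ and does not increase distances,
\begin{align}
\Phi(V^+,Y^+)-\Phi(V,Y)&=c^\dag QX^*Qc+\|Y-Y^*\|_F^2-\|\Pi(Y-\eta G)-Y^*\|_F^2\nonumber\\
&\ge c^\dag QX^*Qc+2\eta\,\Tr[G(Y-Y^*)]-\eta^2r.\label{eq:gain}
\end{align}
By \eqref{eq:column}, the first term has expectation $\alpha^2/(2\|A\|_F^2)\ge\alpha^2/(2r)$. For the second term, the identity $A-PAP=AQ+QAP$ and Cauchy--Schwarz give
\[
\big|\Tr[AX^*]-\Tr[GY^*]\big|=\big|\Tr[L\cdot AQL]+\Tr[(AQL)^\dag PL]\big|\le2\alpha .
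\]
Since $\Tr[GY]=\Tr[AVYV^\dag]$, the hypothesis yields $\Tr[G(Y-Y^*)]\ge\eps/4-2\alpha$. The expectation of \eqref{eq:gain} is therefore at least
\[
\frac{\alpha^2}{2r}-4\eta\alpha+\frac{\eta\eps}{2}-\eta^2r
=\frac{(\alpha-4\eta r)^2}{2r}+\frac{\eta\eps}{2}-9\eta^2r
\ge\frac{\eps^2}{144r}\ge\frac{34}{T}.
\]

It remains to pass to the computed updates. We have $\|V'-V^+\|\le2/T$ by Lemma~\ref{lem:gs}, and $\|Y'-Y^+\|_F\le\|B-\eta G\|_F\le1/T$. At both pairs, the three factors of $V(I+2Y)V^\dag$ have norms at most $1$, $3$, and $1$. Changing one factor at a time, the first term of $\Phi$ changes by at most $(6+2+6)/T$. The second term changes by at most $2/T$. Thus $\Phi(V',Y')\ge\Phi(V^+,Y^+)-16/T$, and the lemma follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:search}}\label{app:search}
\begin{proof}
Claim~\ref{claim:est} applies to $\Tr[A_iZ]=\sum_{k,l}A_i(k,l)Z(l,k)$ with $\sigma^2=r$; we keep the real part of each estimate. Run a knockout tournament on the indices $0,\dots,m$. In stage $s=1,2,\dots$, estimate the violation of every surviving index afresh, with error $\eps/(32s^2)$ and failure probability $\delta/(8s^2)$. Pair up the survivors, and from each pair keep the one with the larger estimate. An unpaired index also survives. Stop when one index $j$ remains. Stage $s$ has $O(m2^{-s})$ participants, so the number of samples is
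\[
O\Big(\sum_{s\ge1}\frac{m}{2^s}\cdot\frac{rs^6}{\eps^2\delta}\Big)=O\Big(\frac{mr}{\eps^2\delta}\Big).
\]

Before each stage, fix a survivor with the largest true violation. If it is unpaired, or if the two estimates in its pair are accurate, the largest surviving violation drops by at most $\eps/(16s^2)$. Since $\sum_ss^{-2}<2$, we get $v_j(Z)\ge\max_iv_i(Z)-\eps/8$ with probability at least $1-\delta/2$.

Finally, estimate $v_j(Z)$ with error $\eps/16$ and failure probability $\delta/2$. If the estimate is at least $5\eps/16$, return $j$; then $v_j(Z)\ge\eps/4$. Otherwise return ``none''; then $\max_iv_i(Z)\le3\eps/8+\eps/8=\eps/2$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}
\begin{proof}
Let $N=\lfloor n^{1/3}\rfloor$, and let $J$ be a uniformly random $N$-subset of $\{2,\dots,n\}$. Let $x\in\bbr^n$ have independent fair signs on $J$ and zeros elsewhere, and put $J_+=\{k:x(k)=1\}$. With $u_1=x/\sqrt N$ and $u_2=|x|/\sqrt N$ (entry-wise), take $A_i=-e_1u_i^\dag-u_ie_1^\dag$ and $a_i=-0.7$. If $w$ is the normalized indicator vector of $J_+$, the pure state $(e_1+w)/\sqrt2$ gives both constraints the value $-\sqrt{|J_+|/N}$. So $\cS_0\ne\varnothing$ with probability $1-o(1)$. Adding the two constraints shows that every $X\in\cS_\eps$ satisfies
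\begin{equation}\label{eq:hard}
1.2\le\frac4{\sqrt N}\sum_{k\in J_+}|X(1,k)|\le\frac4{\sqrt N}\sum_{k\in J_+}\sqrt{X(1,1)X(k,k)} .
\end{equation}

Suppose the algorithm exists. Each access can be answered by inspecting at most one coordinate of $x$, either a specified one or a uniform element of $J$. Given the transcript of the algorithm, the uninspected part $J'$ of $J$ is a uniform subset of the uninspected indices in $\{2,\dots,n\}$, and its signs are fair. We may assume that the rule has real values and that its evaluation of $X(k,k)$ first inspects $x(k)$. For each evaluation there are $O(q^2)$ candidates for the first two elements of $J'$ that it inspects. So with probability $1-O(nq^2N^2/n^2)=1-o(1)$, no evaluation inspects two elements of $J'$, whatever their signs. Fix a transcript and a set $J$ with this property for which the success probability over the remaining signs is at least $1/2$.

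The reported trace now has the form $f_0+\sum_{k\in J'}f_k(x(k))$, where $f_k$ is the sum of the diagonal entries whose evaluation inspects $k$. If three of the functions $f_k$ were nonconstant, the trace would equal $1$ with probability at most $3/8$, because a signed sum of three nonzero reals takes any given value for at most three of the eight sign patterns~\cite{Erd45}. Let $J_0$ consist of those $k\in J'$ for which $f_k$ is constant and which are not inspected in evaluating $X(1,1)$. Then $|J\setminus J_0|\le q+3$. Put $F=\sum_{k\in J_0}f_k$. On success, $0\le X(k,k)\le f_k$ for $k\in J_0$, and $X(1,1)+F\le1$.

The sum $\sum_{k\in J_0\cap J_+}\sqrt{f_k}$ has mean at most $\sqrt{NF}/2$ and variance at most $1/4$. It is thus at most $\sqrt{NF}/2+1$ with probability at least $3/4$, and hence for some successful choice of signs. For that choice, the right side of \eqref{eq:hard} is at most $2\sqrt{X(1,1)F}+4(q+4)/\sqrt N\le1+o(1)$, a contradiction.
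\end{proof}

\begin{thebibliography}{99}
\bibitem{AK07}
Sanjeev Arora and Satyen Kale, \emph{A combinatorial, primal-dual approach to semidefinite programs}, STOC 2007, pp.~227--236.

\bibitem{BL26}
Akshay Bansal and Jiahui Liu, \emph{Online learning of quantum states under structure}, 2026, arXiv:2608.05740.

\bibitem{BDGV26}
Fernando G.~S.~L. Brand\~ao, Alexander M. Dalzell, Andr\'as Gily\'en, and Francisca Vasconcelos, \emph{Solving sparse SDPs in sublinear time: A classical algorithm inspired by the quantum OR lemma}, 2026, arXiv:2609.40302.

\bibitem{BKLLSW19}
Fernando G.~S.~L. Brand\~ao, Amir Kalev, Tongyang Li, Cedric Yen-Yu Lin, Krysta M. Svore, and Xiaodi Wu, \emph{Quantum SDP solvers: Large speed-ups, optimality, and applications to quantum learning}, ICALP 2019, arXiv:1710.02581.

\bibitem{CW20}
Yifang Chen and Xin Wang, \emph{More practical and adaptive algorithms for online quantum state learning}, 2020, arXiv:2006.01013.

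\bibitem{CGLLTW}
Nai-Hui Chia, Andr\'as Gily\'en, Tongyang Li, Han-Hsuan Lin, Ewin Tang, and Chunhao Wang, \emph{Sampling-based sublinear low-rank matrix arithmetic framework for dequantizing quantum machine learning}, STOC 2020, pp.~387--400, arXiv:1910.06151.

\bibitem{CLLW}
Nai-Hui Chia, Tongyang Li, Han-Hsuan Lin, and Chunhao Wang, \emph{Quantum-inspired sublinear algorithm for solving low-rank semidefinite programming}, 2019, arXiv:1901.03254.

\bibitem{DKM06}
Petros Drineas, Ravi Kannan, and Michael W. Mahoney, \emph{Fast Monte Carlo algorithms for matrices I: Approximating matrix multiplication}, SIAM Journal on Computing \textbf{36} (2006), 132--157.

\bibitem{Erd45}
Paul Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bulletin of the American Mathematical Society \textbf{51} (1945), 898--902.

\bibitem{EMM06}
Eyal Even-Dar, Shie Mannor, and Yishay Mansour, \emph{Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems}, Journal of Machine Learning Research \textbf{7} (2006), 1079--1105.

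\bibitem{FOPS17}
Moein Falahatgar, Alon Orlitsky, Venkatadheeraj Pichapati, and Ananda Theertha Suresh, \emph{Maximum selection and ranking under noisy comparisons}, ICML 2017, pp.~1088--1096.

\bibitem{FRPU94}
Uriel Feige, Prabhakar Raghavan, David Peleg, and Eli Upfal, \emph{Computing with noisy information}, SIAM Journal on Computing \textbf{23} (1994), 1001--1018.

\bibitem{FKV04}
Alan Frieze, Ravi Kannan, and Santosh Vempala, \emph{Fast Monte-Carlo algorithms for finding low-rank approximations}, Journal of the ACM \textbf{51} (2004), 1025--1041.

\bibitem{GH12}
Dan Garber and Elad Hazan, \emph{Almost optimal sublinear time algorithm for semidefinite programming}, 2012, arXiv:1208.5211.

\bibitem{GLT18}
Andr\'as Gily\'en, Seth Lloyd, and Ewin Tang, \emph{Quantum-inspired low-rank stochastic regression with logarithmic dependence on the dimension}, 2018, arXiv:1811.04909.

\bibitem{GST22}
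Andr\'as Gily\'en, Zhao Song, and Ewin Tang, \emph{An improved quantum-inspired algorithm for linear regression}, Quantum \textbf{6} (2022), 754, arXiv:2009.07268.

\bibitem{KP17}
Iordanis Kerenidis and Anupam Prakash, \emph{Quantum recommendation systems}, ITCS 2017, arXiv:1603.08675.

\bibitem{LSW15}
Yin Tat Lee, Aaron Sidford, and Sam Chiu-wai Wong, \emph{A faster cutting plane method and its implications for combinatorial and convex optimization}, FOCS 2015, pp.~1049--1065.

\bibitem{SM22}
Changpeng Shao and Ashley Montanaro, \emph{Faster quantum-inspired algorithms for solving linear systems}, ACM Transactions on Quantum Computing \textbf{3} (2022), arXiv:2103.10309.

\bibitem{SV09}
Thomas Strohmer and Roman Vershynin, \emph{A randomized Kaczmarz algorithm with exponential convergence}, Journal of Fourier Analysis and Applications \textbf{15} (2009), 262--278.

\bibitem{Tang19}
Ewin Tang, \emph{A quantum-inspired classical algorithm for recommendation systems}, STOC 2019, pp.~217--228.

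\bibitem{Zin03}
Martin Zinkevich, \emph{Online convex programming and generalized infinitesimal gradient ascent}, ICML 2003, pp.~928--936.
\end{thebibliography}
\end{document}
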